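\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}{Fact}
\newcommand{\NC}{\textsf{NC}}
\newcommand{\RNC}{\textsf{RNC}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\len}{len}
\DeclareMathOperator{\pos}{pos}
\DeclareMathOperator{\dep}{dep}
\DeclareMathOperator{\curl}{curl}
\title{Shortest $k$-Disjoint Paths via Flows:\\ Almost Linear Time on One and Two Faces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
In the shortest $k$-disjoint path problem we must join $k$ given pairs of terminals by vertex-disjoint paths of least total length. We consider undirected planar graphs whose terminals lie on one face, or are distributed in any way over two faces.

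For one face, Datta, Iyer, Kulkarni and Mukherjee solved the problem with about $4^k$ determinants. Their method needs polynomially bounded lengths, and it constructs the paths in parallel only with the help of randomness. We show that $2^{k/2}k^{O(1)}$ minimum-cost flow computations on networks of size $O(kn)$ suffice, both for one face and for two. For every fixed $k$ this gives deterministic time $n^{1+o(1)}$ and expected time $n\log^{O(1)}n$, up to a factor polylogarithmic in the largest length. It also gives a strongly polynomial algorithm and, for polynomially bounded lengths, a construction in deterministic \NC. The last result answers a question of Datta et al. For terminals on $h$ faces we use $2^{k/2}n^{O(h)}$ arithmetic operations.

We encode the paths as a map from faces to a tree and solve a half-integral relaxation. Rounding its optimum is a planar problem with only $O(k)$ odd faces, and we solve that problem exactly by guessing one sign for every two odd faces.
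\end{abstract}

\section{Introduction}
\subsection{The $k$-disjoint path problem}
An instance of the $k$-disjoint path problem ($k$-DPP) consists of a graph and $k$ pairs $(s_i,t_i)$ of distinct vertices, called terminals. A \emph{solution} is a family of vertex-disjoint paths $P_1,\dots,P_k$ in which $P_i$ joins $s_i$ to $t_i$. In the shortest $k$-DPP the edges have nonnegative lengths, and the total length of the solution is to be minimised. One may ask for the optimal length (decision), for an optimal solution (search), or for the number of optimal solutions (counting). This paper concerns decision and search in undirected planar graphs.

\subsection{Finding $k$-disjoint paths: Historical overview}
Deciding whether a solution exists is \textsf{NP}-hard in planar graphs when $k$ is part of the input \cite{Lynch}. It takes polynomial time in all undirected graphs when $k$ is fixed \cite{RS13}. The case of terminals on one or two faces was analysed by Robertson and Seymour \cite{RS6}. There a solution can be found in time $O(n)$ and $O(n\log n)$ respectively \cite{SAN}, and also in \NC\ \cite{SYN}. Schrijver gave polynomial algorithms for paths of prescribed homotopy and for any fixed number of faces \cite{Sch91}, and for planar digraphs with fixed $k$ \cite{Sch94}.

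\subsection{Shortest $k$-DPP: Related work}
Colin de Verdi\`ere and Schrijver \cite{VS} find a shortest solution in time $O(kn\log n)$ when the sources lie on one face and the sinks on another. They asked about one face with an arbitrary order, about two faces with an arbitrary distribution, and about a fixed number of faces. On one face, Kobayashi and Sommer \cite{KS} handle three pairs in time $O(n^4\log n)$. Borradaile, Nayyeri and Zafarani \cite{BNZ} handle the serial order $s_1,t_1,\dots,s_k,t_k$ in time $O(kn^5)$.

Our starting point is the main theorem of Datta, Iyer, Kulkarni and Mukherjee \cite{DIKM}. It covers one face with any order and fixed $k$, as well as the two-face case of \cite{VS}, for polynomially bounded lengths. It places decision and counting in $\NC^2$ and search in $\textsf{P}\cap\RNC$. The stated search times on one face are $O(4^kn^{\omega+2})$ deterministically and $O(4^kn^{\omega})$ with randomness, where $\omega$ is the exponent of matrix multiplication. The conference version lowers the randomised exponent to $\omega/2$. The open questions of \cite{DIKM} include the general two-face case, more faces, and search in \NC.

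Later algebraic algorithms, all randomised and for fixed $k$, allow one terminal off the face \cite{KT} or an odd number of terminals on each of two faces \cite{CD}. In general undirected graphs, Bj\"orklund and Husfeldt \cite{BH} solved $k=2$, and Zhao and Xiao \cite{ZX} have recently solved every fixed $k$, in time $n^{2^{O(k^2)}}$ times a polynomial in the input length. The special case in which every path must itself be a shortest path is fixed-parameter tractable in planar graphs \cite{PSW}. To our knowledge, no almost linear algorithm for the shortest $k$-DPP was known even for three pairs on one face.

\subsection{Our results and techniques}
An \emph{ear} is a stretch of a face boundary between two consecutive terminals that belong to the same pair. With terminals on $h$ faces the number $r$ of ears is at most $k+h$. It can be much smaller: in the setting of \cite{VS} it is $0$.

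\begin{theorem}\label{thm:main}
Let $G$ be a connected undirected plane graph with $n$ vertices and integer lengths in $[0,W]$, where $W\ge2$. Let $k$ terminal pairs lie on one face, or be distributed arbitrarily over two faces, and let $r\le k+2$ be the number of ears. Then we can find a shortest solution, or report that there is none,
\begin{enumerate}
\item deterministically in time $2^{r/2}k^{O(1)}\,n^{1+o(1)}\log^{O(1)}W$, and with randomness in expected time $2^{r/2}k^{O(1)}\,n\log^{O(1)}(nW)$;
\item deterministically with $2^{r/2}k^{O(1)}\,n^2\log^2n$ arithmetic operations, whatever $W$ is;
\item deterministically in parallel time $k\log^{O(1)}n$ on $2^{r/2}n^{O(1)}$ processors, if $W=n^{O(1)}$.
\end{enumerate}
For $W=n^{O(1)}$, search is thus in \NC\ when $k=O(\log n)$. It is in \NC\ for unrestricted $k$ when the sources lie on one face and the sinks on another.
\end{theorem}

\begin{theorem}\label{thm:faces}
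If the terminals lie on $h$ faces, a shortest solution can be found deterministically with $2^{r/2}n^{O(h)}$ arithmetic operations.
\end{theorem}

Table~\ref{tab} compares Theorem~\ref{thm:main} with earlier work. Our method does not count solutions, so it does not improve the counting statement of \cite{DIKM}.

\begin{table}[ht]
\centering\small
\begin{tabular}{|l|l|c|c|c|}\hline
Terminals & Source & Deterministic & Randomised & Parallel\\\hline
One face & \cite{DIKM} & $4^kn^{O(1)}$ & $4^kn^{\omega/2}$ & \RNC\\
Two faces, odd & \cite{CD} & & polynomial & \RNC\\
Anywhere & \cite{ZX} & $n^{2^{O(k^2)}}$ & & \\
One or two faces & Theorem~\ref{thm:main} & $2^{k/2}n^{1+o(1)}$ & $2^{k/2}n\log^{O(1)}n$ & \NC\\\hline
\end{tabular}
\caption{Search for fixed $k$ and polynomially bounded lengths. Factors $k^{O(1)}$ are omitted.}\label{tab}
\end{table}

\subsubsection*{Proof Sketch}
\begin{enumerate}
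\item \textbf{Labels.} The paths of a solution cut a disc into regions, and these regions form a tree. We label every face of $G$ by its region. Both length and disjointness can then be expressed by distances in the tree. Encoding paths by labels on faces goes back to Schrijver \cite{Sch94}.
\item \textbf{Relaxation.} We also allow a face to take the midpoint of a tree edge as its label. The relaxed problem is solved by $O(k)$ flow computations, and some true optimum arises by moving each midpoint label to one end of its edge. This step adapts convexity on trees, as developed by Kolmogorov \cite{Kol} and Hirai \cite{Hirai}, and a cut construction of Iwata, Wahlstr\"om and Yoshida \cite{IWY}. We prove what we need.
\item \textbf{Rounding.} The remaining binary choices interact along a signed planar graph. An Euler characteristic count shows that this graph has at most $r+2$ odd faces. A problem with $q$ odd faces reduces to $2^{q/2}$ flow computations.
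\item \textbf{Two faces.} Paths between the two faces may wind many times. One further flow predicts the winding, and all the labels, to within $O(k)$. This extends the idea of \cite{VS} of starting from a flow whose winding is free.
\end{enumerate}

\subsubsection*{Main Technical Contribution}
The main point is that an optimum of the relaxation can be rounded exactly and cheaply (Lemmas~\ref{lem:round} and~\ref{lem:odd}). The Rounding Lemma is related to work on stable sets. Gerards \cite{Ger} used orientations and flows for a class that includes planar graphs with two odd faces. Conforti et al.\ \cite{CFHJW} treat slack vectors as circulations in the dual, and Fiorini, Kober and McFarland \cite{FKM} handle any constant number of odd faces. Our lemma combines these viewpoints with the doubling of variables in \cite{HMNT}, and it uses only flow problems of linear size.

\subsection{Organization}
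Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:label} introduces and solves the relaxation, and Section~\ref{sec:round} rounds it. Sections~\ref{sec:one} and~\ref{sec:two} apply these tools to one and two faces. Theorem~\ref{thm:main} is proved in Section~\ref{sec:main} and Theorem~\ref{thm:faces} in Section~\ref{sec:more}. Section~\ref{sec:open} lists open problems.

\section{Preliminaries}\label{sec:prelim}
The graph $G$ is simple, connected and embedded in the sphere. Each terminal is assigned to a corner of one of $h$ designated faces, and each designated face receives at least one terminal. Ears refer to the resulting cyclic orders. We write $x_+=\max(x,0)$ and use the convention $\infty\cdot0=0$.

\paragraph{Modification Step.} Remove a small open disc, a \emph{hole}, from each designated face. The remaining surface $\Sigma$ has Euler characteristic $2-h$. Join each terminal by an edge of length $0$ to a new vertex on the boundary of its hole, and make the new vertex the terminal. Then replace every length $w(e)$ by $(n+2k)w(e)+1$. All lengths are now positive, and a solution that is shortest for the new lengths is shortest for the old ones. Let $\OPT$ be the new optimal length.

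From now on a \emph{face} of $G$ is a component of $\Sigma\setminus G$. Every face is simply connected. A \emph{boundary face} is one that meets $\partial\Sigma$.

\paragraph{Flows.} A \emph{tension problem} asks for an integer vector $\pi$, with one coordinate fixed to $0$, that minimises
\[
\sum_a c_a\,\bigl(\pi(u_a)-\pi(v_a)+\alpha_a\bigr)_+ +\sum_u\lambda_u\pi(u).
\]
Here $\alpha_a,\lambda_u\in\Z$ and $c_a\in\Z_{\ge0}\cup\{\infty\}$. Its size is the number of terms. Absolute values of differences, and bounds on differences, can be written in this form.

A tension problem is the linear programming dual of a minimum-cost flow problem with capacities $c_a$. An integral optimal $\pi$ is obtained from an optimal flow by one shortest path computation in the residual network, which is again a minimum-cost flow problem. With polynomially bounded data, minimum-cost flow reduces to weighted bipartite perfect matching: pass to a transportation problem and make copies of the vertices. Known results therefore give the following.

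\begin{fact}\label{fact:flow}
A tension problem of size $N$, whose finite data are at most $U\ge2$ in absolute value, can be solved
\begin{enumerate}
\item[(a)] deterministically in time $N^{1+o(1)}\log^{O(1)}U$ \cite{Brand};
\item[(b)] in expected time $N\log^{O(1)}(NU)$ \cite[Theorem 2.1]{NL};
\item[(c)] deterministically with $O(N^2\log^2N)$ arithmetic operations \cite{Orlin};
\item[(d)] in \NC, if $U=N^{O(1)}$ \cite[Theorem 1.1]{CGGRT}.
\end{enumerate}
\end{fact}

\section{Disjoint paths, labellings and flows}\label{sec:label}
Let $\widetilde\Sigma$ be the universal cover of $\Sigma$ and $\Gamma$ its deck group. For one face, $\widetilde\Sigma=\Sigma$ and $\Gamma$ is trivial, and this case can be kept in mind on a first reading.

A \emph{site} is a face or a vertex of the lift of $G$. The group $\Gamma$ acts freely on sites. A \emph{link} is a pair consisting of a face and a vertex incident with it. An \emph{edge pair} consists of the faces $F_e,F'_e$ on the two sides of an edge $e$. All maps on sites will be equivariant, and we store one value for each orbit. Sums over sites or edges also have one term for each orbit.

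\begin{definition}
A \emph{template} consists of the following.
\begin{enumerate}
\item A tree $T$ of maximum degree at most $2k$, whose edges are directed and have colours in $\{1,\dots,k\}$.
\item An action of $\Gamma$ on $T$ that preserves directions and colours.
\item An equivariant map $b$ from boundary faces to nodes of $T$. It sends the two faces beside any lift of $s_i$ or $t_i$ to the two ends of an edge of colour $i$.
\end{enumerate}
\end{definition}

Let $S$ be obtained by subdividing every edge of $T$ once. Its nodes are \emph{$T$-nodes} and \emph{midpoints}. Let $d$ be the distance in $S$.

\begin{definition}
A \emph{labelling} is an equivariant map $f$ from sites to nodes of $S$ with $d(f(F),f(v))\le1$ for every link $(F,v)$. A face labelled by a $T$-node and a vertex labelled by a midpoint have \emph{type whole}. All other sites have \emph{type split}. A labelling is \emph{whole} if all sites are whole. With $M=2w(E(G))+1$, put
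\[
\len(f)=\sum_e w(e)\,d\bigl(f(F_e),f(F'_e)\bigr),\qquad
\cost(f)=\len(f)+M\sum_{F\text{ boundary}}d\bigl(f(F),b(F)\bigr).
\]
\end{definition}

The labels of an edge pair are at distance at most $2$. If $\cost(f)<M$, then $f$ agrees with $b$. The \emph{distance} between labellings $f,g$ is $\max_xd(f(x),g(x))$, and their \emph{total distance} is $\sum_xd(f(x),g(x))$.

\begin{lemma}\label{lem:paths}
Let $g$ be a whole labelling that agrees with $b$. Let $E(g)$ be the set of edges whose two sides have different labels. Then $E(g)$ contains a solution, and $\cost(g)=2w(E(g))$.
\end{lemma}
\begin{proof}
The sides of an edge in $E(g)$ are labelled by the ends of an edge of $T$. This gives the formula. Let $E_i$ be the set of edges for which that edge of $T$ has colour $i$. All faces at a vertex $v$ are labelled by ends of the edge with midpoint $g(v)$. So $v$ meets at most one $E_i$, and has even degree in it unless $v$ is a terminal. The vertices of odd degree in $E_i$ are exactly $s_i$ and $t_i$. Hence $E_i$ contains a path between them.
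\end{proof}

In particular, if a solution exists, every whole labelling costs at least $2\,\OPT$.

Conversely, the lifted paths of a solution $P$ cut $\widetilde\Sigma$ into regions. Their \emph{dual tree} has a node for each region and an edge for each lifted path. The edge of a lift of $P_i$ has colour $i$ and is directed from the left of the path to its right. Label each face by its region and each vertex on a path by the midpoint of that path's edge. Label each other vertex, equivariantly, by any midpoint next to its region. This is a whole labelling with $\len=2w(P)$.

\subsection{An exchange argument}
Let $f,g$ be labellings at distance $D\ge1$, and let $X$ be the set of sites with $d(f(x),g(x))=D$. Let $f^t$ be obtained from $f$ by moving the label of every $x\in X$ by $t$ steps towards $g(x)$. Define $g^t$ symmetrically.

\begin{lemma}[Exchange]\label{lem:exch}
\begin{enumerate}
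\item[(a)] $f^1$ and $g^1$ are labellings, and $\cost(f^1)+\cost(g^1)\le\cost(f)+\cost(g)$.
\item[(b)] If $g$ is whole and $D\ge2$, then $g^2$ is a whole labelling, and
$\cost(g^2)-\cost(g)\le2\bigl(\cost(f)-\cost(f^1)\bigr)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $(x,y)$ be a link, an edge pair, or a boundary face $F$ together with the constant $b(F)$. In the last case treat $y$ as a site outside $X$ with $f(y)=g(y)=b(F)$. Let $p_t$ and $q_t$ be the distances between the labels of $x$ and $y$ under $f^t$ and $g^t$. For (a) it suffices to show that
\begin{equation}\label{eq:ex}
p_1+q_1\le p_0+q_0\qquad\text{and}\qquad p_1,q_1\le\max(p_0,q_0).
\end{equation}
For (b), two steps preserve types. So it suffices to show $q_2\le1$ for links, and $q_2-q_0\le2(p_0-p_1)$ for the other pairs. All of this is trivial if neither site is in $X$.

Suppose both are in $X$. Move the two labels at unit speed from their $f$-values to their $g$-values. In a tree, their distance $\delta(t)$ is a convex function on $[0,D]$. Since $p_t=\delta(t)$ and $q_t=\delta(D-t)$, all the inequalities follow.

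Suppose $x\in X$ and $y\notin X$. Then $p_1=p_0\pm1$ and $q_1=q_0\pm1$. If $p_1=p_0+1$, then $f(x)$ lies on the path from $f(y)$ to $g(x)$, and therefore
\[
p_0+D=d(f(y),g(x))\le(D-1)+q_0 .
\]
That is, $p_0+1\le q_0$. In the same way, $q_1=q_0+1$ implies $q_0+1\le p_0$. These two conclusions cannot both hold, and \eqref{eq:ex} follows. Now assume the hypotheses of (b). For a link we have $q_0=1$, so \eqref{eq:ex} forces $q_1=0$, and then $q_2=1$. For the other pairs, $g(y)$ is a $T$-node and the label of $x$ traverses one edge of $T$. Hence $q_2-q_0=2(q_1-q_0)\le2(p_0-p_1)$.
\end{proof}

Costs are nonnegative integers, so all the minima below are attained.

\begin{lemma}[Proximity]\label{lem:prox}
Suppose a whole labelling exists. Every cheapest labelling is within distance $1$ of a cheapest whole labelling, and every cheapest whole labelling is within distance $1$ of a cheapest labelling.
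\end{lemma}
\begin{proof}
Let $f$ be a cheapest labelling and $g$ a cheapest whole labelling, at distance $D\ge2$. In Lemma~\ref{lem:exch}(b) the left side is nonnegative and the right side is nonpositive, so both vanish. We may therefore replace $g$ by $g^2$, or instead $f$ by $f^1$. Either replacement lowers the total distance. Repeat it until $D\le1$.
\end{proof}

\subsection{Finding a cheapest labelling}
Let $A$ be one of the two types. An \emph{$A$-move} from $f$ is a labelling within distance $1$ of $f$ that differs from $f$ only at sites which have type $A$ under $f$.

\begin{lemma}\label{lem:move}
A cheapest $A$-move can be found by solving one tension problem of size $O(kn)$.
\end{lemma}
\begin{proof}
For each site $x$ and each edge $a$ of $S$ at $f(x)$, take a variable $z_{x,a}\in\{0,1\}$, meaning that the label of $x$ moves along $a$. Variables in one orbit are identified. They are fixed to $0$ if $x$ is not of type $A$ or is a constant $b(F)$. Put $Z_x=\{a:z_{x,a}=1\}$, and assume for the moment that $|Z_x|\le1$ for all $x$. For a pair $(x,y)$ with different labels, let $a_x$ be the edge at $f(x)$ towards $f(y)$, and define $a_y$ likewise.

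The two sites of a link with equal labels have different types. At most one of them moves, so no constraint is needed. For a link with different labels, the constraints are
\[
z_{x,a}\le z_{y,a_y}\quad(a\ne a_x),\qquad z_{y,a}\le z_{x,a_x}\quad(a\ne a_y).
\]
Now take a pair that occurs in the cost. If its labels are equal, their new distance is $\sum_a|z_{x,a}-z_{y,a}|$. Otherwise their distance changes by
\[
\Bigl(\sum_{a\ne a_x}z_{x,a}-z_{x,a_x}\Bigr)+\Bigl(\sum_{a\ne a_y}z_{y,a}-z_{y,a_y}\Bigr).
\]
This also holds at distance $1$, because then at most one of the two sites can move. Dropping the assumption $|Z_x|\le1$ leaves a tension problem of size $O(kn)$.

Take an optimum of this problem and empty every $Z_x$ that has at least two elements. The bracket belonging to such an $x$ was nonnegative and becomes $0$. If exactly one of $Z_x,Z_y$ is emptied, their symmetric difference had size at least $1$ and now has size at most $1$. So the objective does not increase. The link constraints also survive. Indeed, if $Z_x=\{a\}$ with $a\ne a_x$, they force $Z_y=\{a_y\}$, and this set is not emptied. We obtain a cheapest $A$-move.
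\end{proof}

\begin{lemma}[Descent]\label{lem:descent}
Let $f_0$ be a whole labelling, and let $B_j$ be the set of labellings within distance $j$ of $f_0$. Let $f_{j+1}$ be a cheapest $A$-move from $f_j$, where $A$ is whole for even $j$ and split for odd $j$. Then $f_j$ is cheapest in $B_j$ for every $j$.
\end{lemma}
\begin{proof}
Assume that $f=f_j$ is cheapest in $B_j$. Among the cheapest members of $B_{j+1}$, choose $g$ at least total distance from $f$.

Suppose the distance between $f$ and $g$ is at least $2$. An interior node of a path in a tree is closer to any fixed node than the farther end of the path is. Hence $f^1\in B_j$ and $g^1\in B_{j+1}$. Lemma~\ref{lem:exch}(a) gives $\cost(g^1)\le\cost(g)$, contrary to the choice of $g$. So $g$ is within distance $1$ of $f$.

Let $g'$ agree with $g$ on the sites that have type $A$ under $f$, and with $f$ elsewhere. Let $g''$ make the opposite choices. A pair of sites of the same type is labelled as in $f$ by one of $g',g''$, and as in $g$ by the other. A link whose sites have different types has equal labels under $f$, and only one of them moves. So $g'$ and $g''$ are labellings. An edge pair whose sites have different types has distance $1$ under $f$. The effects of its two moves on this distance add up, unless the labels swap. In that case the distance is $1$ under $f,g$ and $0$ under $g',g''$. The boundary terms involve one site each. Thus
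\[
\cost(g')+\cost(g'')\le\cost(f)+\cost(g).
\]
By parity, a site not of type $A$ has $d(f(x),f_0(x))\le j-1$. So $g''\in B_j$, and $\cost(g'')\ge\cost(f)$. The $A$-move $g'$ therefore costs at most $\cost(g)$. All $A$-moves from $f$ lie in $B_{j+1}$, which completes the induction.
\end{proof}

\section{Rounding a cheapest labelling}\label{sec:round}
\subsection{Sign problems with few odd faces}
Let $H$ be a plane multigraph with vertex set $U$ and with its edges directed arbitrarily. Each edge $e=uv$ carries two signs $a_e,a'_e\in\{\pm1\}$ and a weight $c_e\in\Z_{\ge0}\cup\{\infty\}$. Each vertex carries an integer $\lambda_u$. For $\sigma\in\Z^U$ put
\[
y_e(\sigma)=\tfrac12(a_e\sigma_u+a'_e\sigma_v),\qquad
C(\sigma)=\sum_ec_e\,y_e(\sigma)_++\sum_u\lambda_u\sigma_u .
\]
Let $y^0=y(1,\dots,1)$. An edge is \emph{odd} if $y^0_e$ is odd, that is, if $a_e=a'_e$. Otherwise it is \emph{even}. A face is \emph{odd} if its boundary walks pass over odd edges an odd number of times in total.

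\begin{lemma}[Rounding Lemma]\label{lem:round}
Suppose $H$ has $q$ odd faces and $C\ge0$ on $\{-1,0,1\}^U$. Then $C$ can be minimised over $\{\pm1\}^U$ by solving $2^{q/2}$ independent tension problems of size linear in that of $H$.
\end{lemma}
\begin{proof}
For $\sigma\in\Z^U$ and $t\ge1$, let $\sigma^{(t)}_u$ be the sign of $\sigma_u$ if $|\sigma_u|\ge t$, and $0$ otherwise. Then $\sigma=\sum_t\sigma^{(t)}$. The map $\sigma_u\mapsto\sigma_u^{(t)}$ is odd and nondecreasing, so each $y_e(\sigma^{(t)})$ is zero or has the sign of $y_e(\sigma)$. Consequently
\begin{equation}\label{eq:layer}
C(\sigma)=\sum_{t\ge1}C(\sigma^{(t)})\ge C(\sigma^{(1)})\ge0 .
\end{equation}
It therefore suffices to minimise $C$ over all vectors with odd entries and then take signs.

For an integer vector $\beta$ on the edges, let $\curl\beta$ assign to each face the signed sum of $\beta$ along its boundary. We use two standard facts of planar duality. Every integer vector on the faces with sum $0$ is the curl of an integer vector, which can be found on a spanning tree of the dual. Also, $\curl\beta=0$ if and only if $\beta_{uv}=\rho_u-\rho_v$ for some $\rho\in\Z^U$.

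\emph{The tension problems.} The odd faces are those where $\curl y^0$ is odd, so $q$ is even. Fix any pairing of them. Consider the $2^{q/2}$ vectors $\varepsilon$ that are $+1$ on one face of each pair, $-1$ on the other, and $0$ on even faces. For each $\varepsilon$ choose $\beta$ with
\[
\beta\equiv y^0\pmod2\qquad\text{and}\qquad\curl\beta=\varepsilon .
\]
To do so, take $\beta=y^0+2\gamma$ with $\curl\gamma=(\varepsilon-\curl y^0)/2$.

Introduce two integer variables $\pi_u^{+1},\pi_u^{-1}$ for each vertex, and set
\[
\xi_u=\pi^{+1}_u-\pi^{-1}_u,\qquad\rho_u=\pi^{+1}_u+\pi^{-1}_u,\qquad
\sigma_u=1+2\xi_u,\qquad\delta_{uv}=\beta_{uv}+\rho_u-\rho_v .
\]
The pairs $(\xi,\rho)$ that arise are exactly those with $\xi\equiv\rho\pmod 2$. For $e=uv$ and $y_e=y_e(\sigma)$ we have
\[
\frac{y_e+\delta_e}2=\frac{y^0_e+\beta_e}2+\pi_u^{a_e}-\pi_v^{-a'_e},\qquad
\frac{y_e-\delta_e}2=\frac{y^0_e-\beta_e}2+\pi_v^{a'_e}-\pi_u^{-a_e}.
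\]
Hence minimising
\[
C_\varepsilon(\pi)=\sum_ec_e\Bigl[\Bigl(\frac{y_e+\delta_e}2\Bigr)_++\Bigl(\frac{y_e-\delta_e}2\Bigr)_+\Bigr]+\sum_u\lambda_u\sigma_u
\]
is a tension problem. We always have $C_\varepsilon(\pi)\ge C(\sigma)$, with equality if $|\delta_e|\le|y_e|$ for all $e$.

\emph{One of them is exact.} Let $\sigma=1+2\xi\in\{\pm1\}^U$ be optimal, and put $J=\{e:y_e(\sigma)=\pm1\}$. Since $y_{uv}(\sigma)\equiv y^0_{uv}+\xi_u-\xi_v\pmod2$, the set $J$ has odd degree in the dual exactly at the odd faces. Decompose it into closed trails and $q/2$ trails that pair up the odd faces.

The union of this pairing with our fixed pairing is bipartite. So one of our vectors $\varepsilon$ has opposite signs at the two ends of every open trail. Orienting the trails accordingly gives a vector $\delta$ with entries in $\{0,\pm1\}$, with support $J$, and with $\curl\delta=\varepsilon$. Then $\delta_{uv}-\beta_{uv}=\rho_u-\rho_v$ for some integer vector $\rho$. Modulo $2$ this difference equals $y_{uv}(\sigma)-y^0_{uv}$, and hence $\xi_u-\xi_v$. After adding $1$ to $\rho$ on some components of $H$, we have $\rho\equiv\xi\pmod2$. The corresponding $\pi$ satisfies $|\delta_e|=|y_e|$ for all $e$, so $C_\varepsilon(\pi)=C(\sigma)$.
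\end{proof}

\subsection{The constraint graph}\label{sec:H}
\paragraph{Notation and Modification.} Let $f$ be a cheapest labelling, and suppose that it agrees with $b$. Whenever all faces at a vertex have the same label, give that label to the vertex as well. This does not change the cost.

A \emph{run} at a vertex $v$ is a maximal cyclic interval of corners at $v$ whose faces share a label different from $f(v)$. By the modification, no run goes all the way round $v$. Call $v$ a \emph{contact} if $f(v)$ is a $T$-node and $v$ has at least two runs. Terminals are labelled by midpoints, so they are not contacts.

We define a sign problem $(H,C)$, with one copy of each variable and term for each orbit. Every split face $F$ has a variable $\sigma_F$. The values $+1$, $-1$ and $0$ mean that its label moves to the head of its edge of $T$, moves to the tail, or stays.

\begin{enumerate}
\item For an edge pair $F,F'$ of $e$ with the same midpoint label, include $w(e)|\sigma_F-\sigma_{F'}|$ in $C$. This gives two parallel even edges, or nothing if the variables coincide. For an edge pair with different labels, the change of their distance is linear in $\sigma\in\{-1,0,1\}^U$. Include $w(e)$ times this change in the linear part of $C$.
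\item Let $v$ be a contact with runs $1,\dots,j$ in cyclic order. Put $\kappa_i=+1$ if $f(v)$ is the tail of the edge of $T$ that contains the label of run $i$, and $\kappa_i=-1$ otherwise. Thus $\kappa_i\sigma_F=1$ means that a face $F$ of the run moves \emph{away} from $f(v)$. Give the run a new variable $\sigma_{v,i}$ and write $\ell_i=\kappa_i\sigma_{v,i}$. Require $\kappa_i\sigma_F\le\ell_i$ for each corner of the run. These constraints are even edges of infinite weight.
\item At the same contact add a \emph{gadget}. If $j=2$, require $\ell_1+\ell_2\le0$. If $j\ge3$, put $p_1=\ell_1$ and $p_{j-1}=-\ell_j$, take new variables $p_2,\dots,p_{j-2}$, and require
\[
p_{i-1}-p_i\le0,\qquad\ell_i-p_i\le0,\qquad p_{i-1}+\ell_i\le0\qquad(2\le i\le j-1).
\]
\end{enumerate}

The graph $H$ has size $O(n)$. The gadget implies $\ell_i+\ell_{i'}\le0$ for $i<i'$, since $\ell_i\le p_i\le p_{i'-1}\le-\ell_{i'}$. Conversely, if all $\ell_i$ are $\pm1$ and at most one is $+1$, then it is satisfied by $p_i=\max(\ell_1,\dots,\ell_i)$ for $2\le i\le j-2$.

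For $j\ge3$ the gadget is a chain of $j-2$ triangles. Its outer boundary consists of $j$ \emph{outer paths}, each joining two cyclically consecutive run variables. For $j=2$ its single edge serves as both outer paths. The forms $y_e$ along the outer path between runs $i$ and $i+1$ telescope:
\begin{equation}\label{eq:outer}
\textstyle\sum_e y_e=(\ell_i+\ell_{i+1})/2 .
\end{equation}

\begin{lemma}\label{lem:H}
Every $\sigma\in\{-1,0,1\}^U$ with $C(\sigma)<\infty$ yields a labelling of cost $\cost(f)+C(\sigma)$, which can be taken whole if $\sigma\in\{\pm1\}^U$. In particular $C\ge0$ on $\{-1,0,1\}^U$. If some whole labelling costs $2\,\OPT$, then the minimum of $C$ on $\{\pm1\}^U$ is $2\,\OPT-\cost(f)$.
\end{lemma}
\begin{proof}
Move the face labels as $\sigma$ prescribes. A vertex $v$ can keep its label if $f(v)$ is a midpoint, or if no face at $v$ moves away from $f(v)$. Otherwise some face in a run $i$ moves away. If there are other runs, then $\ell_i=1$ and all other $\ell_{i'}$ are $-1$, so all their faces move onto $f(v)$. We can thus give $v$ the old label of run $i$. The cost changes by $C(\sigma)$, by construction. If all faces are now whole, then a vertex labelled by a $T$-node shares that label with all its faces, and we move it to any adjacent midpoint.

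For the last claim, Lemma~\ref{lem:prox} gives a whole labelling $g$ of cost $2\,\OPT$ within distance $1$ of $f$. By parity, it keeps the labels of whole faces and defines $\sigma_F=\pm1$ on split faces. By Lemma~\ref{lem:paths} and the positivity of lengths, $E(g)$ is exactly the edge set of a solution.

Suppose that faces of two runs at a contact $v$ move away. Their new labels are neighbours of $f(v)$ in $T$ and lie on one edge of $T$, so they are the same node $u$. The corner just after each of the two runs has a different $f$-label from the run, so it does not receive the label $u$. Then $v$ has degree at least $4$ in $E(g)$, a contradiction. So at most one run at each contact has a face that moves away, and $\sigma$ extends to a vector in $\{\pm1\}^U$ that satisfies all constraints. No such vector does better, because every whole labelling costs at least $2\,\OPT$.
\end{proof}

\subsection{Counting the odd faces}
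\begin{lemma}\label{lem:odd}
The graph $H$ has a plane embedding, obtained locally from that of $G$, with at most $r+3h-4$ odd faces.
\end{lemma}
\begin{proof}
\emph{Curves.} Draw a small disc around each non-terminal vertex. Along each edge $e$ draw $d(f(F_e),f(F'_e))$ parallel strands. They end on these discs, or on $\partial\Sigma$ at a terminal. Inside the disc of $v$, cut off each run from the centre by an arc that joins the two strands bounding the run. When consecutive corners at $v$ have different labels, the path of $S$ between these labels contains $f(v)$. So every strand end at the disc is used exactly once.

We obtain disjoint simple \emph{curves} in $\Sigma$, each closed or with both ends on $\partial\Sigma$. In the cover, each complementary region carries a single label. Here the centre of the disc of $v$ has label $f(v)$, and the \emph{lane} between two strands of one edge has the label midway between those of its faces. Each lifted curve corresponds to one edge of $S$. Give the curve the sign $+1$ if this is the tail half of an edge of $T$, and $-1$ if it is the head half. Signs and colours are well defined in $\Sigma$. At a contact, the curve that cuts off run $i$ has sign $\kappa_i$.

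\emph{Pieces.} At a contact with $j$ runs, the boundary of the small disc has $j$ arcs lying between consecutive runs. Call them \emph{cuts}. Cut $\Sigma$ along all curves and cuts, and call the resulting surfaces \emph{pieces}. The \emph{sides} of a piece $\Omega$ are the cuts and the segments of $\partial\Sigma$ on its boundary. Let $s(\Omega)$ be their number, and put
\[
\iota(\Omega)=\chi(\Omega)-s(\Omega)/2 .
\]
Each cut and each non-closed curve adds $1$ to the total Euler characteristic and accounts for two sides. Closed curves contribute nothing. Hence $\sum_\Omega\iota(\Omega)=2-h$. The central piece of a contact with $j$ runs has $\iota=1-j/2$.

\emph{Only ears have $\iota>0$.} A piece $\Omega$ with $\iota>0$ is a disc with at most one side. Suppose first that it has a side on $\partial\Sigma$. The ends of this side are the two ends of one curve. The two strands at a terminal have opposite signs, so the side runs between two distinct consecutive terminals. These have the same colour. The side is therefore an ear, and $\iota(\Omega)=1/2$.

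Now suppose that $\Omega$ has no side on $\partial\Sigma$. We derive a contradiction. First, $\Omega$ contains a face. Otherwise it consists only of lanes and centres of discs. Each such centre has no corner with its own label, so it has at least two runs and meets at least two lanes. Since $\Omega$ is a disc, it is a thickened tree with at least two loose lane ends. These ends are sides, which is impossible.

Lift $\Omega$ to the cover. It is bounded by part or all of one curve and by at most one cut. Let $p$ be its label and $p'$ the label across this curve. Change the labels of all sites in $\Omega$ from $p$ to $p'$, and extend the change equivariantly.

Consider a link with exactly one site in $\Omega$. The other site is a contact with label $p$, or it has label $p'$. It is not changed, since contacts lie in their own pieces and $\Gamma$ does not exchange $T$-nodes with midpoints. So the result is a labelling. For an edge pair with exactly one face in $\Omega$, the node $p'$ lies on the path from $p$ to the other label. If the other face is also changed, then the distance was $2$ and becomes $0$. In either case it drops. Such an edge pair exists, because $\Omega$ contains a face but no boundary face. The cost has decreased, contrary to the choice of $f$.

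We conclude that
\begin{equation}\label{eq:index}
\sum_{\Omega:\ \iota(\Omega)<0}-2\iota(\Omega)\ \le\ r-2(2-h)\ =\ r+2h-4 .
\end{equation}

\emph{The faces of $H$.} Place $\sigma_F$ inside $F$, and each run variable on the arc that cuts off its run. Draw the edges of items 1 and 2 across the corresponding edges and corners of $G$. They stay in regions labelled by midpoints. Draw each gadget in the central piece of its contact. This is a plane embedding.

Add all curves to the drawing as even edges, and call the result $H^+$. Deleting an even edge does not increase the number of odd faces, so it suffices to count the odd faces of $H^+$ on the sphere. There are four kinds of faces.
\begin{itemize}
\item At most $h$ faces contain a hole.
\item Faces inside a region labelled by a midpoint see only even edges.
\item A gadget has $j-2$ triangles, and this number is $-2\iota$ for its central piece.
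\item Every other face comes from a non-central piece $\Omega$ that is labelled by a $T$-node and has no side on $\partial\Sigma$. Its boundary is that of $\Omega$, with each cut replaced by an outer path and by parts of curves.
\end{itemize}
Consider a face of the last kind. By \eqref{eq:outer}, the sum of $y^0$ along an outer path is half the sum of the signs of the curves at its ends. Each stretch of curve between consecutive cuts thus contributes half its sign twice. So the sum of $y^0$ around the face is a sum of $s(\Omega)$ signs. If the face is odd, then $s(\Omega)$ is odd. As $\iota(\Omega)\le0$, this gives $-2\iota(\Omega)\ge1$. By \eqref{eq:index}, there are at most $h+(r+2h-4)$ odd faces.
\end{proof}

A \emph{guess} consists of a template, a whole labelling $f_0$ and an integer $R$, its \emph{radius}. It is \emph{good} if some whole labelling of cost $2\,\OPT$ lies within distance $R$ of $f_0$.

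\begin{proposition}\label{prop:guess}
A guess can be processed by solving $R+1$ tension problems of size $O(kn)$ in sequence, followed by at most $2^{(r+3h-4)/2}$ independent tension problems of size $O(n)$. The output is a solution or nothing. For a good guess it is a shortest solution.
\end{proposition}
\begin{proof}
Compute $f=f_{R+1}$ by Lemmas~\ref{lem:move} and~\ref{lem:descent}. Suppose the guess is good. By Lemma~\ref{lem:prox}, $B_{R+1}$ contains a cheapest labelling, so $f$ is one. It agrees with $b$, because $\cost(f)\le2\,\OPT<M$. Build $(H,C)$. Lemmas~\ref{lem:H} and~\ref{lem:odd} let us apply the Rounding Lemma with $q\le r+3h-4$. We obtain a whole labelling of cost $2\,\OPT$, and Lemma~\ref{lem:paths} gives a shortest solution.

For an arbitrary guess, stop if $f$ disagrees with $b$ or if $H$ has too many odd faces. Ignore tension problems that have no optimum, and output the result only if it is a solution.
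\end{proof}

\section{Disjoint Paths on One Face: The General Case}\label{sec:one}
Here $\Sigma$ is a disc. If two pairs interlace on its boundary, there is no solution. Otherwise join the pairs by disjoint chords. Let $T$ be their dual tree, and let $b$ send each boundary face to the region that contains its segment of $\partial\Sigma$. This template depends only on the cyclic order of the terminals. Let $f_0$ send all faces to one $T$-node and all vertices to one adjacent midpoint.

\begin{lemma}\label{lem:one}
If a solution exists, this guess with radius $2k$ is good.
\end{lemma}
\begin{proof}
A shortest solution has dual tree $T$ and gives a whole labelling of cost $2\,\OPT$. The tree $S$ has $2k$ edges, so any two labellings are within distance $2k$.
\end{proof}

For example, three pairs in serial order give a star with three edges. Seven descent steps solve the relaxation. The constraint graph has at most two odd faces, so at most two further tension problems finish the computation.

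\section{Disjoint Paths on Two Faces: The General Case}\label{sec:two}
Now $\Sigma$ is an annulus. Let $m$ be the number of \emph{cross pairs}, which have one terminal on each boundary circle. We may assume that the pairs can be joined by disjoint arcs in $\Sigma$. This condition is necessary, and it is read off from the two cyclic orders.

\subsection{No cross pairs}
Let $m=0$. For $i=1,2$, let $T_i$ be the tree of Section~\ref{sec:one} for the pairs on circle $i$, drawn in the sphere with only hole $i$ removed. In a solution, hole $2$ and all its paths lie in a single region $u_1\in T_1$. Likewise, hole $1$ and its paths lie in a single region $u_2\in T_2$. The regions of the solution in $\Sigma$ thus form the tree obtained from $T_1\cup T_2$ by identifying $u_1$ with $u_2$.

Use this tree as a template, with the trivial action of $\Gamma$ and with the boundary labels given by $T_1$ and $T_2$. Take $f_0$ as in Section~\ref{sec:one} and radius $2k$. There are at most $(k+1)^2$ choices of $(u_1,u_2)$. The choice that belongs to a shortest solution is good, as in Lemma~\ref{lem:one}.

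\subsection{Predicting the winding}
\paragraph{Notation.} Let $m\ge1$. The cover is a strip, and $\Gamma$ is generated by a translation $\tau$. Fix disjoint arcs joining the pairs. Let $T$ be the dual tree of their lifts, with boundary labels $b_0$.

The lifts of the cross arcs form a two-way infinite path in $T$, the \emph{axis}. We identify the nodes of $S$ on the axis with $\Z$, so that $T$-nodes are even and $\tau$ adds $2m$. The rest of $S$ consists of finite \emph{branches}. A branch is of the \emph{first} or \emph{second kind} according to the circle on which its arcs end. For a node $p$, let $\pos(p)$ be the nearest axis node and $\dep(p)\le2k$ the distance to it.

For $j\in\Z$, let $b_j$ equal $b_0$ on the first circle and $\tau^jb_0$ on the second. In any solution, a path with both ends on one circle cuts off the interval that contains no cross terminal. So the endpoints of its lifts are forced. The lifts of the cross paths preserve order, so their endpoints are determined up to one common power of $\tau$. Hence every solution $P$ has dual tree $T$, and gives a whole labelling with $\len=2w(P)$ that agrees with some $b_j$.

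Call a whole labelling $\varphi$ \emph{flat} if it takes values on the axis and, for some integer $c$,
\[
\varphi=\pos\circ\, b_0\ \text{ on the first circle},\qquad
\varphi=\pos\circ\, b_0+c\ \text{ on the second}.
\]
These conditions concern the boundary faces. Write $\varphi=2\pi$ on faces and $\varphi=2\pi+1$ on vertices. The link constraints become $0\le\pi(F)-\pi(v)\le1$, and passing to orbit representatives adds only constants. So minimising $\len$ over flat labellings, with $c$ free, is a tension problem of size $O(n)$. It is feasible if a solution exists: apply $\pos$ to the face labels of the solution. Fix an optimal $\varphi$ and its constant $c$.

\begin{lemma}[Winding Lemma]\label{lem:wind}
If a solution exists, then for some $j$ with $|2mj-c|\le6k$, the guess with template $(T,b_j)$, labelling $\varphi$ and radius $8k$ is good.
\end{lemma}
\begin{proof}
We use the following exchange twice. Let $g$ be a whole labelling. Let $\eta=\pos\pm\dep$, where the sign depends only on the kind of branch. The function $\Delta=\eta\circ g-\varphi$ on sites is $\tau$-invariant and takes even values. Let $\theta=\psi\circ\Delta$, where $\psi:2\Z\to2\Z$ is nondecreasing and $1$-Lipschitz. Suppose that $\theta$ vanishes on the boundary faces of the first circle and is constant on those of the second. Suppose also that $g'$ is an equivariant map into $S$ such that
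\begin{equation}\label{eq:transfer}
\eta\circ g'=\eta\circ g-\theta,\qquad
d(g'(x),g'(y))=|\eta(g'(x))-\eta(g'(y))|
\end{equation}
for every link or edge pair $(x,y)$. We claim that $g'$ is a whole labelling with $\len(g')\le\len(g)$.

To see this, put $\varphi'=\varphi+\theta$. For a link or edge pair, put $\alpha=\eta(g(x))-\eta(g(y))$ and $\beta=\varphi(x)-\varphi(y)$. The labels $g(x),g(y)$ lie on one edge of $T$, so their distance is $|\alpha|$. We have $\theta(x)-\theta(y)=t(\alpha-\beta)$ for some $t\in[0,1]$. The distances under $g'$ and $\varphi'$ are therefore
\[
|(1-t)\alpha+t\beta|\qquad\text{and}\qquad|t\alpha+(1-t)\beta| .
\]
Each is at most $\max(|\alpha|,|\beta|)$, and their sum is at most $|\alpha|+|\beta|$. Since $\theta$ is even, $g'$ and $\varphi'$ are whole labellings, and $\len(g')+\len(\varphi')\le\len(g)+\len(\varphi)$. As $\varphi'$ is flat, the claim follows from the optimality of $\varphi$.

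\emph{Bounding $j$.} Consider the pairs $(g,j)$ in which $g$ is whole, agrees with $b_j$, and has $\len(g)=2\,\OPT$. Choose one with $|2mj-c|$ least, and suppose that $2mj-c>6k$.

Let $\eta=\pos+\dep$ on branches of the first kind and $\eta=\pos-\dep$ on those of the second. Then $\Delta\le2k$ on the first circle, and $\Delta>4k\ge2k+2m$ on the second. Put $\theta=\min\{(\Delta-2k)_+,2m\}$, and define $g'$ by two rules.
\begin{itemize}
\item If $g(x)$ is on the axis or in a branch of the first kind, move from $g(x)$ by $\theta(x)$ steps towards the end $-\infty$ of the axis.
\item If $g(x)$ is on the axis or in a branch of the second kind, move from $\tau^{-1}g(x)$ by $2m-\theta(x)$ steps towards $+\infty$.
\end{itemize}
The rules agree on the axis. For each link or edge pair, one rule applies to both sites, and both new labels lie on a ray along which $\eta$ is monotone. So \eqref{eq:transfer} holds. The labelling $g'$ agrees with $b_{j-1}$, and $\len(g')=2\,\OPT$ by the claim and Lemma~\ref{lem:paths}. This contradicts the choice of $j$. Reversing the axis excludes $2mj-c<-6k$ in the same way.

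\emph{Bounding the distance.} Keep this $j$, and choose $g$ at least total distance from $\varphi$. Let $\eta=\pos+\dep$ on all branches. Then $\Delta\le8k$ on all boundary faces. Put $\theta=(\Delta-8k)_+$, and obtain $g'$ by moving each label $\theta(x)$ steps towards $-\infty$. Again \eqref{eq:transfer} holds, and $g'$ agrees with $b_j$.

If $\theta(x)>0$, then $\eta(g'(x))=\varphi(x)+8k$, so $\pos(g'(x))>\varphi(x)$. The label has therefore moved towards $\varphi(x)$. By the choice of $g$ this does not happen, so $\pos(g(x))-\varphi(x)+\dep(g(x))\le8k$ at every site. Reversing the axis gives the symmetric bound. Together they give
\[
d(g(x),\varphi(x))=|\pos(g(x))-\varphi(x)|+\dep(g(x))\le8k.\qedhere
\]
\end{proof}

\section{Proof of the Main Theorem}\label{sec:main}
Sections~\ref{sec:one} and~\ref{sec:two} produce $O(k^2)$ guesses of radius $O(k)$, using at most one tension problem. If a solution exists, one of the guesses is good. We process all of them by Proposition~\ref{prop:guess} and return the shortest solution found. If none is found, there is none.

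In total we solve $O(k^3)$ tension problems of size $O(kn)$ and $O(2^{r/2}k^2)$ tension problems of size $O(n)$. Their finite data are bounded by $n^{O(1)}W$.

\subsection{Proof of Main Theorem: Sequential search}
A label is stored as a node of a tree of size $O(k)$, together with a power of $\tau$ when there are cross pairs. Building a tension problem takes local operations on the embedding, the tracing of faces, and sums over a spanning tree. This costs $k^{O(1)}n$ arithmetic operations. Points 1 and 2 now follow from Fact~\ref{fact:flow}(a)--(c).

\subsection{Proof of Main Theorem: Search in \NC}
The guesses are independent, and so are the tension problems of the Rounding Lemma. Only the descent is sequential, so the computation has $O(k)$ rounds of tension problems. The work between rounds consists of local operations, connected components, spanning trees and sums over subtrees, all of which are in \NC. For a good guess the output is the edge set $E(g)$, which is tested edge by edge. Point 3 follows from Fact~\ref{fact:flow}(d).

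Finally, suppose that the sources lie on one face and the sinks on the other. Then $m=k$, and $S$ is just the axis. The whole labellings that agree with $b_j$ are exactly the flat labellings with constant $2mj$. For each $j$ allowed by Lemma~\ref{lem:wind}, a single tension problem finds the cheapest of them. Two rounds therefore suffice, for every $k$. \qed

\section{Terminals on more faces}\label{sec:more}
We prove Theorem~\ref{thm:faces}. By Theorem~\ref{thm:main} we may assume $h\ge3$. We use the following result, and we follow its source in enumerating homotopy classes.

\begin{fact}[Schrijver \cite{Sch91}]\label{fact:hom}
Given a plane graph, some of its faces, and $k$ walks with ends on these faces, one can find in polynomial time vertex-disjoint paths homotopic to the walks in the complement of these faces, or decide that there are none.
\end{fact}

The surface $\Sigma$ retracts by a deformation onto the complement of the designated faces. So Fact~\ref{fact:hom} applies to homotopy in $\Sigma$.

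\begin{lemma}\label{lem:enum}
In time $n^{O(h)}$ we can list systems of $k$ arcs in $\Sigma$ such that every solution is homotopic to one of them.
\end{lemma}
\begin{proof}
Cut $\Sigma$ into a disc along $h-1$ disjoint \emph{seams} that follow a spanning tree of the dual of $G$. The disc is a polygon with $4h-4$ sides, alternately copies of seams and intervals of $\partial\Sigma$. Deform a given solution, keeping its arcs disjoint, so that it crosses the seams as few times as possible. There are $O(hn)$ crossings. The solution becomes a family of disjoint chords of the polygon, and no chord has both ends on the same copy of a seam.

Call a pair \emph{short} if its arc is a single chord with both ends on one side. Once the short pairs are known, the system is determined by the numbers of chords between distinct sides. The chords do not cross, so only $O(h)$ of these numbers are nonzero. This leaves $n^{O(h)}$ possibilities.

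It remains to guess the short pairs. Call a pair \emph{eligible} if its terminals lie on one side and all terminals between them belong to short pairs. Short pairs are eligible. Call an eligible pair \emph{critical} if it is not short. The critical pairs determine the short pairs, by induction on the number of terminals between the two ends.

The arc of a critical pair and the interval between its terminals form a simple closed curve on the sphere. These curves are disjoint. Each has its own hole on one side. It also has a hole on the other side, since otherwise the arc could be pushed off the seams. Disjoint closed curves induce at most $2h-3$ different splits of the holes into two nonempty sets. No split is induced by three of our curves: the middle one touches its own hole, so that hole would lie between two curves inducing the same split. Hence there are at most $4h$ critical pairs, and $n^{O(h)}$ ways to choose them.
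\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:faces}]
For each system on the list, use Fact~\ref{fact:hom} to find a homotopic solution $Q$, if there is one. Let $T$ be the Cayley tree of the free group on $x_1,\dots,x_k$. Give a fixed boundary face of $\widetilde\Sigma$ the label $1$. Label the other faces by multiplying on the right by $x_i$ whenever a lift of $Q_i$ is crossed from left to right, and by $x_i^{-1}$ in the opposite direction. This is consistent because the regions form a tree. It is equivariant for an action of $\Gamma$ by left multiplication. Label the vertices as in Section~\ref{sec:label}. We obtain a template and a whole labelling $f_0$ that agrees with its boundary labels.

The label of a boundary face depends only on which lifted paths separate it from the fixed face, in which order and in which direction. These data are determined by the endpoints of the lifts. The boundary labels in turn determine the action. So homotopic solutions give the same template.

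Suppose $Q$ is homotopic to a shortest solution. That solution gives a whole labelling of cost $2\,\OPT$ which equals $f_0$ on boundary faces. Every site is within $O(n)$ links of a boundary face, so the guess is good for a radius $R=O(n)$. All labels that occur are words of polynomial length. By Proposition~\ref{prop:guess} and Fact~\ref{fact:flow}(c), each of the $n^{O(h)}$ guesses takes $2^{(r+3h)/2}n^{O(1)}$ operations.
\end{proof}

\section{Conclusion and Open Ends}\label{sec:open}
For a fixed number of terminal pairs on one or two faces, shortest disjoint paths reduce to a constant number of minimum-cost flow problems of linear size. Any further progress on minimum-cost flow carries over.

The natural goal is time $f(k)\,n^{1+o(1)}$ for terminals anywhere in a planar graph, and we have not reached it. The rounding works for any number of faces. What is missing, already for three faces, is an analogue of the Winding Lemma that yields few guesses of small radius. Can the shortest solutions be counted with almost linearly many arithmetic operations? Can the one-face case be solved in linear time for fixed $k$, without general flow algorithms? Finally, can the factor $2^{k/2}$ be made subexponential while the dependence on $n$ stays a fixed polynomial?

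\end{document}
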